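\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.6cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\bA}{\mathbf A}
\newcommand{\bad}{\mathrm{bad}}
\newcommand{\good}{\mathrm{good}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Waves in a random medium: Number estimates for all times\\ and the optimal exponential weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Schr\"odinger equation with a stationary Gaussian potential of size $\sqrt h$ in dimension $d\ge3$, and the number operator $N$ of the Wiener chaos decomposition. Breteaux and Nier proved that exponential weights in $N$ are propagated, uniformly in $h$, while the macroscopic time $\tau=ht$ is small. We keep their scale invariant hypothesis on the potential and remove every restriction on time. For $\alpha\le1$, the weight $e^{\alpha N}$ on the initial datum controls the weight $e^{c\alpha N/(1+|\tau|)^2}$ on the solution, with a constant which is polynomial in $\tau$. The rate $\alpha/\tau^2$ is optimal for every nonzero Schwartz potential. We also determine, up to a logarithm, the fastest possible growth of the moments of $N$.
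\end{abstract}

\section{Introduction}

A Schr\"odinger wave in a Gaussian potential $\sqrt h\,\V$ is expected to collide about $ht$ times before time $t$. The derivations of the linear Boltzmann equation \cite{Spo,ErYa} and of diffusion \cite{ESY,Her} expand the wave according to these collisions. They start from deterministic data, a class which the flow leaves at once. Breteaux and Nier \cite{BrNi} proposed to work instead with random data having exponential moments for the number operator $N$ of the underlying Fock space. Let $U_h(t)=e^{-it(-\Delta+\sqrt h\V)}$, where $\V$ is the convolution of white noise with $V\in L^{r'}(\R^d)$, $r'=\frac{2d}{d+2}$, $d\ge3$. Their main result \cite[Theorem~5.1]{BrNi} bounds $e^{\alpha N}(U_h(t)-e^{it\Delta})e^{-\alpha_1N}$, uniformly in $h$, for
\[
 h|t|\,\|V\|_{r'}^2<c_d\,e^{-2\alpha_1}(\alpha_1-\alpha),\qquad 0\le\alpha<\alpha_1 .
\]
Only a short macroscopic interval is covered, whatever the weight $\alpha_1$. One can interpolate this bound with unitarity and iterate it, but the surviving exponent $\alpha$ then decays exponentially in $ht$. The elementary bound $N\lesssim ht^2\|V\|_2^2$ gives nothing on the kinetic scale.

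Two other works are close to our subject. Duerinckx and Shirley \cite{DuSh} truncate the chaos expansion in order to apply Mourre theory, and they control the truncation for short kinetic times. Black, Drogin and Hern\'andez \cite{BDH} bound the Dyson series in operator norm for a potential confined to a ball, with a loss which is logarithmic in the radius. We know of no earlier number estimate which is uniform in $h$ and valid for long macroscopic times.

Our main result is Theorem~\ref{th:main}. With $T=2+h|t|\,\|V\|_{r'}^2$, it gives
\begin{align}
 \big\|e^{\alpha N/(C_dT^2)}\,U_h(t)\,e^{-\alpha N}\big\|&\le T^{C_d\alpha},&&0\le\alpha\le1,\label{eq:i1}\\
 \|N^kU_h(t)u\|&\le C_{d,k}\,T^{2k}\,\|(N+\log T)^ku\|,&&k>0,\label{eq:i2}
\end{align}
for all real $V\in L^{r'}$, all $h>0$ and all $t\in\R$. Theorem~\ref{th:opt} shows that neither the exponent $\alpha/T^2$ in \eqref{eq:i1} nor the power $T^{2k}$ in \eqref{eq:i2} can be improved. In particular no fixed exponential weight is propagated uniformly in $h$ for all macroscopic times, even for deterministic data.

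Let us state the scope and the limits of these results.
\begin{itemize}
\item There is no smallness assumption, no energy cutoff and no hypothesis on $V$ beyond that of \cite{BrNi}. Times far beyond the kinetic scale are allowed.
\item We do not know whether the term $\log T$ in \eqref{eq:i2}, and the corresponding factor $T^{C_d\alpha}$ in \eqref{eq:i1}, can be removed.
\item The quadratic rate comes from trapping in rare wells. For a fixed deterministic datum and $h\to0$, one expects $N$ to be typically of order $ht$ (see \cite{DuSh}). We do not prove this. We neither derive a kinetic equation nor treat $d\le2$.
\end{itemize}

The proof uses the fact that the potential is static. The number $N$ may become large, but the field seen by the particle does not, because the particle needs an exponentially long time to find an exceptional region. We show this by adapting the hybrid argument which proves the optimality of Grover's search \cite{BBBV}. Several other ideas are borrowed. The operator $|R_0|^{1/2}\V|R_0|^{1/2}$ was used by Bourgain \cite{Bou}. Lemma~\ref{le:cross} is a form of the crossing estimate of \cite{Spo,ErYa}, and the role of crossings in the norm of Gaussian operators is familiar from \cite{BBvH}. Rotating two copies of a Gaussian field goes back to Maurey and Pisier \cite{Pis}, and we conjugate by the generator of these rotations in the manner of Combes and Thomas \cite{CoTh}.

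\medskip
\noindent\textbf{Outline of the article.}
\begin{description}
\item[a)] Section~\ref{sec:fock} describes the model and introduces the second copy of the field.
\item[b)] Section~\ref{sec:exch} estimates the creation and annihilation operators near an energy shell.
\item[c)] Section~\ref{sec:rare} removes the exceptional regions and studies the resulting dynamics.
\item[d)] Section~\ref{sec:main} contains the main theorem and Section~\ref{sec:opt} its optimality.
\end{description}

Throughout, $d\ge3$ and $r=\frac{2d}{d-2}$. The letters $C,c$ denote positive constants which depend only on $d$ and may change from line to line. The same applies to the exponent in $v^C$. The Fourier transform is unitary, $p=-i\nabla_x$, $H_0=p^2$ and $R_0(z)=(H_0-z)^{-1}$.

\section{The random field and its Fock space}\label{sec:fock}

\subsection{The model}

Let $\omega\in\Omega=\mathcal S'(\R^d)$ be white noise, and write $\phi(f)=\langle\omega,f\rangle$, extended linearly to $f\in L^2(\R^d;\mathbb C)$. We identify $L^2(\Omega)$ with the bosonic Fock space over $L^2(\R^d)$, see \cite{Jan}. Then $\phi(f)=a(f)+a^*(f)$ for real $f$, and $N=k$ on the $k$-th chaos. The state space is $L^2(\R^d\times\Omega)$. Our estimates are operator bounds, so they also hold with the auxiliary parameter used in \cite{BrNi} for mixed states.

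For a real Schwartz function $V$ set
\[
 V_x=V(\cdot-x),\qquad A=a(V_x),\qquad \V(x)=\phi(V_x)=A+A^*,\qquad g=\|V\|_{r'}^2 .
\]
Almost surely $\V$ is smooth and grows at most linearly. Hence $-\Delta+\sqrt h\V$ is essentially self-adjoint on $C_c^\infty$ \cite{FaLa}, and $U_h(t)$ is the direct integral of the unitary groups $U_h^\omega(t)$. For a general real $V\in L^{r'}$, $U_h(t)$ is the strong limit of the groups associated with smooth approximations of $V$ in $L^{r'}$ \cite[Subsection~7.4]{BrNi}.

Until Section~\ref{sec:main}, $V$ is a Schwartz function, $\sqrt h$ is absorbed into $V$, and $U(t)=e^{-it(H_0+\V)}$. A simultaneous dilation of the particle and of the noise commutes with $N$ and performs the change
\begin{equation}\label{eq:scale}
 (V,t)\longrightarrow\big(\lambda^{2+d/2}V(\lambda\,\cdot),\lambda^{-2}t\big).
\end{equation}
It multiplies $g$ by $\lambda^2$ and preserves $gt$. We may therefore give $g$ any value we like.

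\subsection{Two copies of the field}

We also work on $L^2(\R^d\times\Omega^2)$, with independent noises $\omega^1=\omega$ and $\omega^2$. The one-boson space is then $L^2(\R^d)\otimes\mathbb C^2$, and $N$ denotes the total number. There are two annihilation operators $A_1=A$, $A_2$ and two fields $\V_1=\V$, $\V_2$. Put
\[
 Z=\V_1+i\V_2,\qquad L=d\Gamma\begin{pmatrix}0&-i\\ i&0\end{pmatrix}.
\]
The group $e^{isL}$ rotates the pair $(\omega^1,\omega^2)$, and $e^{isL}Ze^{-isL}=e^{is}Z$. The operator $L$ commutes with $N$, and $|L|\le N$.

Suppose that $u$ depends only on $\omega^1$, with chaos components $u_k$. Each boson is then in the state $(1,0)\in\mathbb C^2$, which has equal weights on the two eigenvectors of the above matrix. Consequently
\begin{equation}\label{eq:binom}
 \|1_{|L|\ge\lambda}u\|^2=\sum_k\Pb(|\mathsf S_k|\ge\lambda)\,\|u_k\|^2,
\end{equation}
where $\mathsf S_k$ is a sum of $k$ independent symmetric signs.

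\section{Estimates for the creation and annihilation operators}\label{sec:exch}

We need two classical inequalities. The first is the uniform Sobolev inequality \cite{KRS}:
\begin{equation}\label{eq:KRS}
 \|R_0(z)\|_{L^{r'}\to L^r}\le C,\qquad z\notin[0,\infty).
\end{equation}
The second is a restriction inequality: for some $s=s(d)>2$,
\begin{equation}\label{eq:ST}
 \|\hat V(\xi-R\,\cdot)\|_{L^s(\mathbb S^{d-1})}\le CR^{-(d-2)/2}\|V\|_{r'},\qquad \xi\in\R^d,\ R>0 .
\end{equation}
It follows by interpolation and scaling from the Stein--Tomas bound $L^{2(d+1)/(d+3)}\to L^2(\mathbb S^{d-1})$ \cite{Ste} and the trivial bound $L^1\to L^\infty$, because $1<r'<\frac{2(d+1)}{d+3}$.

\subsection{Direct and exchange terms}

Let $f=f(p)$ be a bounded multiplier and $d\mu_\xi(p)=|\hat V(\xi-p)|^2dp$. On the sector $N=k$ the commutation relations give
\begin{equation}\label{eq:ccr}
 AfA^*=\Sigma_f(p)+\sum_{l=1}^kX_f^{(l)},\qquad \Sigma_f(\xi)=\int f\,d\mu_\xi .
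\end{equation}
Here $X_f^{(l)}$ is a copy, acting on the particle and on the $l$-th boson, of the operator on $L^2(\R^d_x\times\R^d_y)$ defined by
\[
 \langle\psi',X_f\psi\rangle=\iint\big\langle V(y'-\cdot)\psi'(\cdot,y),\,f(p)\,V(y-\cdot)\psi(\cdot,y')\big\rangle\,dy\,dy' .
\]
It conserves the total momentum $\xi$. At fixed $\xi$, its kernel in the momentum of the particle is
\begin{equation}\label{eq:ker}
 \hat V(\xi-p)\,f(p+p'-\xi)\,\overline{\hat V(\xi-p')} .
\end{equation}
With two fields, \eqref{eq:ccr} holds for $A_\iota fA_{\iota'}^*$ after multiplying $\Sigma_f$ by $\delta_{\iota\iota'}$ and tensoring $X_f$ with a matrix unit of $\mathbb C^2$. The operator bounds below are therefore valid for both fields.

\begin{lemma}\label{le:basic}
For bounded multipliers $f,m_1$, and for $E\in\R$, $\rho>0$, we have
\begin{gather}
 \|\Sigma_f\|_\infty+\|X_f\|\le2g\|f(p)\|_{L^{r'}\to L^r},\qquad \|X_f\|\le\|\Sigma_{|f|}\|_\infty,\label{eq:b1}\\
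 \|m_1X_fm_1\|^2\le\sup_\xi\iint|m_1(p)f(p+p'-\xi)m_1(p')|^2\,d\mu_\xi(p)\,d\mu_\xi(p'),\label{eq:b2}\\
 \int\frac{\rho\,d\mu_\xi(p)}{(p^2-E)^2+\rho^2}\le Cg,\qquad \mu_\xi\{|p^2-E|\le\rho\}\le Cg\rho .\label{eq:b3}
\end{gather}
The bound \eqref{eq:b2} also holds with different multipliers on the left and on the right.
\end{lemma}

\begin{proof}
Young's inequality gives
\[
 \int\|V(y-\cdot)\psi\|_{r'}^2\,dy=\big\||V|^{r'}*|\psi|^{r'}\big\|_{2/r'}^{2/r'}\le g\|\psi\|_2^2 .
\]
Together with the definition of $X_f$ and the formula $\Sigma_f=\int V(y-\cdot)f(p)V(y-\cdot)\,dy$, this proves the first bound of \eqref{eq:b1}. The second is the Schur test for \eqref{eq:ker}, and \eqref{eq:b2} is the Hilbert--Schmidt bound at fixed $\xi$. Finally \eqref{eq:b3} follows from \eqref{eq:b1} and \eqref{eq:KRS} with $z=E+i\rho$.
\end{proof}

In particular
\begin{equation}\label{eq:Af}
 \|Af1_{N\le k}\|^2\le k\|\Sigma_{|f|^2}\|_\infty,\qquad \|AR_0(z)A^*1_{N<k}\|\le Cgk .
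\end{equation}
By Kato's smoothing theory \cite{Kat}, the second bound implies, for $u$ in $\{N\le k\}$ and $\psi(s)$ in $\{N<k\}$,
\begin{equation}\label{eq:kato}
 \|Ae^{-itH_0}u\|_{L^2_t}\le C\sqrt{gk}\,\|u\|,\qquad
 \Big\|\int_{s<t}Ae^{-i(t-s)H_0}A^*\psi(s)\,ds\Big\|_{L^2_t}\le Cgk\,\|\psi\|_{L^2_t}.
\end{equation}
These are the $L^2_t$ bounds which \cite{BrNi} obtains from endpoint Strichartz estimates. They control the flux through a given level of $N$.

\begin{lemma}\label{le:flux}
Let $g\le1\le t_*$ and $\nu\ge1$. Let $u(t)=U(t)u_0$ and $\delta=\sup_{|t|\le t_*}\|1_{N\ge\nu}u(t)\|$. Then
\[
 \|Au_{\nu+1}\|_{L^2(-t_*,t_*)}\le C\nu\sqrt{t_*}\,\delta .
\]
\end{lemma}

\begin{proof}
For $k>\nu$ we have $i\partial_tu_k=H_0u_k+Au_{k+1}+A^*u_{k-1}$. On an interval $I\subset[-t_*,t_*]$ of length at most $c/k$, Duhamel's formula and \eqref{eq:kato} give
\begin{align*}
 \|Au_k\|_{L^2(I)}&\le C\sqrt k\big(\delta+|I|^{1/2}\|Au_{k+1}\|_{L^2(I)}\big)+Ck|I|^{1/2}\delta\\
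 &\le\tfrac12\|Au_{k+1}\|_{L^2(I)}+C\sqrt k\,\delta .
\end{align*}
Sum the squares over $Ckt_*$ such intervals. The numbers $b_k=\|Au_k\|_{L^2(-t_*,t_*)}$ then satisfy $b_k\le\frac12b_{k+1}+Ck\sqrt{t_*}\delta$. Since $V\in L^2$, we have $b_k=O(\sqrt k)$, and the result follows by iteration.
\end{proof}

\subsection{The exchange term is small at large momenta}

For $z=E\pm i$ with $E\in\R$, and for $\Lambda\ge2$, define
\[
 m=|p^2-z|^{-1/2}\,1_{|p^2-E|\le\Lambda},\qquad F=R_0(z)\,1_{|p^2-E|>\Lambda}.
\]
Thus $R_0(z)=m\varsigma m+F$, where $\varsigma$ is a multiplier of modulus one. Both $|F-R_0(E+i\Lambda)|$ and $\Lambda|F|^2$ are bounded pointwise by $C\Lambda/((p^2-E)^2+\Lambda^2)$. Hence \eqref{eq:KRS} and Lemma~\ref{le:basic} give
\begin{equation}\label{eq:mF}
 \|\Sigma_F\|_\infty+\|X_F\|\le Cg,\qquad\|\Sigma_{|F|^2}\|_\infty\le Cg/\Lambda,\qquad\|\Sigma_{m^2}\|_\infty\le Cg\log\Lambda .
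\end{equation}

\begin{lemma}\label{le:cross}
There is $\gamma=\gamma(d)\in(0,1)$ with the following property. For all $E$, all $q\ge1$ and all $v\ge4$, with $Q=1_{|p|\ge v}$,
\begin{align}
 \|mA^*m1_{N\le q}\|^2&\le Cg(\log\Lambda+q),\label{eq:c1}\\
 \|QmA^*m1_{N\le q}\|^2+\|mA^*mQ1_{N\le q}\|^2&\le Cg(\log\Lambda+qv^{-\gamma}).\label{eq:c2}
\end{align}
\end{lemma}

\begin{proof}
Let $m_1,m_2\in\{m,Qm\}$. By \eqref{eq:ccr} and \eqref{eq:mF},
\[
 \|m_1A^*m_21_{N\le q}\|^2\le Cg\log\Lambda+q\|m_2X_{m_1^2}m_2\| .
\]
Introduce the shells $S_j=\{2^j\le|p^2-z|<2^{j+1}\}$, $j\ge0$. The last norm is at most $\sum_{i,j,k}w_{ijk}$, where
\[
 w_{ijk}=\|m_21_{S_j}X_{m_1^21_{S_i}}1_{S_k}m_2\| .
\]
Using \eqref{eq:b3}, we obtain $w_{ijk}\le Cg2^{-(j+k)/2}$ from \eqref{eq:b1} and $w_{ijk}\le Cg2^{-i}$ from \eqref{eq:b2}. Hence
\begin{equation}\label{eq:w1}
 w_{ijk}\le Cg2^{-l/2},\qquad l=\max(i,j,k),
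\end{equation}
and \eqref{eq:c1} follows by summation.

We next improve this bound when $2^{l+1}\le E/2$. Write $p=R\vartheta$ and $p'=R'\vartheta'$ in \eqref{eq:b2}. Both radii are comparable to $\sqrt E$, and
\[
 d\mu_\xi=\tfrac12R^{d-2}|\hat V(\xi-R\vartheta)|^2\,d\vartheta\,d(R^2).
\]
By \eqref{eq:ST}, the angular density has norm at most $Cg$ in $L^{s/2}(\mathbb S^{d-1})$. Fix $R,R',\vartheta$. The condition $p+p'-\xi\in S_i$ confines one coordinate of $\vartheta'$ to an interval of length $C2^i/(R'|R\vartheta-\xi|)$. As $d\ge3$, this has angular measure at most $C$ times that length, and $\int|R\vartheta-\xi|^{-1}d\vartheta\le C/R$. The admissible pairs $(\vartheta,\vartheta')$ therefore have measure at most $C2^i/E$. Apply H\"older's inequality in the angles and integrate over $R^2$ and $R'^2$. With $\gamma_0=\frac12-\frac1s$ we get
\begin{equation}\label{eq:w2}
 w_{ijk}\le Cg2^{-i}(2^i/E)^{\gamma_0}\le CgE^{-\gamma_0}.
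\end{equation}

Suppose now that $m_1$ or $m_2$ equals $Qm$. The terms with $2^{l+1}\ge v$ contribute at most $Cgv^{-1/4}$, by \eqref{eq:w1}. There are at most $C\log^3v$ other terms. Such a term vanishes unless one of its shells meets $\{|p|\ge v\}$, which forces $E\ge v^2-v\ge v^2/2$. Then \eqref{eq:w2} applies. This proves \eqref{eq:c2} with $\gamma=\min(\gamma_0,\frac14)$.
\end{proof}

\section{Removing the exceptional regions}\label{sec:rare}

\subsection{A resampling inequality}

For $\varepsilon>0$ and $j\in\Z^d$, let $\square_j=\varepsilon(j+[0,1)^d)$ and $e_j=\varepsilon^{-d/2}1_{\square_j}$. The variables $\omega_j=\phi(e_j)$ are independent standard Gaussians. H\"older's inequality on each cube gives
\begin{equation}\label{eq:coef}
 \|(\langle f,e_j\rangle)_j\|_{\ell^2}\le\|(\langle f,e_j\rangle)_j\|_{\ell^{r'}}\le\varepsilon^{-1}\|f\|_{r'} .
\end{equation}
The next lemma bounds the probability that the particle is found where a rare event occurs. It needs no bound on the speed of the particle.

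\begin{lemma}\label{le:hybrid}
Let $(\mathcal I_b)$ be a countable family of subsets of $\Z^d$. Assume that each has at most $D$ elements and that each index belongs to at most $D$ of them. Let $\Phi_b\ge0$ be a function of $(\omega_j)_{j\in\mathcal I_b}$ with $\E\Phi_b^2\le\delta^2$. Let $O_b$ be deterministic operators on $L^2(\R^d)$ with $\sum_bO_b^*O_b\le1$. If $u_0=1_{N\le n}u_0$ and $\|u_0\|=1$, then $u(t)=U(t)u_0$ satisfies
\[
 \sum_b\E\big[\Phi_b\,\|O_bu(t)\|_{L^2_x}^2\big]\le C\delta\big(1+nD3^n+D^2t^2g\varepsilon^{-2}\big).
\]
\end{lemma}

\begin{proof}
We may take $t\ge0$. Fix $b$ and let $\zeta=(\omega_j)_{j\in\mathcal I_b}$. Let $\omega'$ be obtained from $\omega$ by replacing $\zeta$ with an independent copy $\zeta'$. Then $\omega'$ is a white noise independent of $\zeta$. The two potentials differ by at most $|\zeta-\zeta'|\,\varpi_b(x)$, where
\[
 \varpi_b(x)^2=\sum_{j\in\mathcal I_b}\langle V_x,e_j\rangle^2,\qquad\sum_b\varpi_b^2\le Dg\varepsilon^{-2}
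\]
by \eqref{eq:coef}. Duhamel's formula and the unitarity of $U^\omega$ give, with norms in $L^2_x$,
\[
 \|O_bu(t,\omega)\|\le\|O_bu(t,\omega')\|+\|u_0(\omega)-u_0(\omega')\|+|\zeta-\zeta'|\int_0^t\|\varpi_bu(s,\omega')\|\,ds .
\]
Square this, multiply by $\Phi_b(\zeta)1_{|\zeta'|^2\le4D}$ and take expectations. The indicator is independent of $\omega$ and has mean at least $3/4$.

By independence, the first and third terms on the right contribute at most
\[
 C\delta\,\E\|O_bu(t)\|^2+C\delta Dt\int_0^t\E\|\varpi_bu(s)\|^2ds .
\]
The difference $u_0(\omega)-u_0(\omega')$ is a Hilbert space valued Gaussian polynomial of degree at most $n$. Its $L^4$ norm is thus at most $3^{n/2}$ times its $L^2$ norm, by hypercontractivity \cite{Jan}. Its squared $L^2$ norm is $2\|1_{N_b\ge1}u_0\|^2$, where $N_b=\sum_{j\in\mathcal I_b}a^*(e_j)a(e_j)$. So the second term contributes at most $C\delta3^n\langle u_0,N_bu_0\rangle$. Now sum over $b$ and use $\sum_bN_b\le DN$.
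\end{proof}

\subsection{Good and bad blocks}

In the rest of this section $\nu$ and $v\ge4$ are integers such that
\begin{equation}\label{eq:hyp}
 1/g\le\nu\le v^\gamma,\qquad g\log v\le\delta_0 .
\end{equation}
The constant $\delta_0=\delta_0(d)$ will be taken small. Note that $g\le\delta_0$ and $v\ge\nu\ge1/\delta_0$. Fix a radial $\chi\in C_c^\infty(\R^d;[0,1])$, equal to $1$ on $\{|p|\le1\}$ and supported in $\{|p|\le2\}$. Set
\[
 \Pi=1_{N\le\nu},\qquad P=\chi(p/v),\qquad\Lambda=v^6,\qquad\varepsilon=v^{-3}.
\]

We first approximate the low frequency part of the field by a function of finitely many coordinates per cube. Let $V^\flat=\chi(p/4v)V$. Then $\|V^\flat\|_{r'}\le C\sqrt g$, and Bernstein's inequality gives $\|V^\flat\|_2\le Cv\sqrt g$ and $\|\nabla V^\flat\|_2\le Cv^2\sqrt g$. By Poincar\'e's inequality, $V^\flat$ is within $C\varepsilon v^2\sqrt g$ of $\sum_j\langle V^\flat,e_j\rangle e_j$ in $L^2$. Keep only the $\varepsilon^{-2d}$ largest coefficients, and call $\mathcal J$ the set of their indices. By \eqref{eq:coef}, the additional error is at most $C(\varepsilon^{-2d})^{1/2-1/r'}\varepsilon^{-1}\sqrt g=C\varepsilon\sqrt g$. Hence
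\[
 V^\sharp_x:=\sum_{j\in\mathcal J}\langle V^\flat,e_j\rangle\,e_{i+j}\quad(x\in\square_i)\qquad\text{satisfies}\qquad\|V_x^\sharp-V_x^\flat\|_2\le C\sqrt g/v .
\]
Define $\V^\flat,Z^\flat$ and $\V^\sharp,Z^\sharp$ by replacing $V_x$ with $V_x^\flat$ and $V_x^\sharp$. Then
\begin{equation}\label{eq:sharp}
 PZP=PZ^\flat P,\qquad\|(Z^\flat-Z^\sharp)\Pi\|\le Cv^{-1/2},\qquad\|Z^\sharp\Pi\|\le Cv^{3/2},
\end{equation}
and the same holds for the adjoints and for the real fields.

For integers $E\in[0,4v^2]$ put $\rho_E=\chi(p/v)|p^2-E-i|^{-1/2}$. The derivatives of $\rho_E$ of order $d+2$ have $L^1$ norm at most $v^C$. We can therefore fix $\ell$, with $v\le\ell\le v^C$, such that the convolution kernel of each $\rho_E$ has $L^1$ norm at most $v^{-2}$ outside $\{|x|\le\ell\}$. Choose a partition of unity $\varphi_b=\varphi(\cdot/\ell-b)$, $b\in\Z^d$, with $0\le\varphi\in C_c^\infty$.

\begin{definition}\label{de:good}
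Given $c_0>0$ and $(\omega^1,\omega^2)$, the block $b$ is \emph{good} if
\[
 \sup_{\operatorname{supp}\varphi_b}|Z^\sharp|\le v\quad\text{and}\quad\|\rho_E\,\varphi_bZ^\sharp\,\rho_E\|_{L^2_x\to L^2_x}\le c_0\ \text{ for all integers }E\in[0,4v^2].
\]
Otherwise it is \emph{bad}. We set
\begin{gather*}
 Z^{\good}=P\sum_{b\ \good}\varphi_bZ^\sharp P,\qquad Z^{\bad}=P\sum_{b\ \bad}\varphi_bZ^\sharp P,\qquad W^{\bad}=\tfrac12\big(Z^{\bad}+(Z^{\bad})^*\big),\\
 \tilde Z=\Pi(Z-Z^{\bad})\Pi,\qquad\tilde H=H_0+\tfrac12(\tilde Z+\tilde Z^*)\quad\text{on }\operatorname{Ran}\Pi .
\end{gather*}
\end{definition}

Goodness is unchanged when $Z^\sharp$ is multiplied by a constant phase. This gives the essential property
\begin{equation}\label{eq:cov}
 e^{isL}\tilde Ze^{-isL}=e^{is}\tilde Z .
\end{equation}
Since $\|Z^{\good}\|\le v$, \eqref{eq:sharp} shows that $Z^{\bad}\Pi$, $\Pi Z^{\bad}$ and $\Pi W^{\bad}$ have norm at most $v^2$.

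\begin{lemma}\label{le:good}
If $c_0$ and $\delta_0$ are small enough, depending only on $d$, then $\|m\tilde Zm\|\le1/20$ for every $E\in\R$.
\end{lemma}

\begin{proof}
Write
\[
 Z-Z^{\bad}=\big[(1-P)Z+PZ(1-P)\big]+P(Z^\flat-Z^\sharp)P+Z^{\good}.
\]
By \eqref{eq:c2} and \eqref{eq:hyp}, the first term contributes at most $C\sqrt{\delta_0}$. By \eqref{eq:sharp}, the second contributes at most $Cv^{-1/2}$.

For the third, let $\rho=\rho_{E'}$, where $E'$ is an integer of $[0,4v^2]$ closest to $E$. Then $mP\le C\rho$ pointwise, so it suffices to bound $\sum_{b\ \good}\rho\varphi_bZ^\sharp\rho$. Let $\rho'$ be obtained by restricting the kernel of $\rho$ to $\{|x|\le\ell\}$. Replacing $\rho$ by $\rho'$ changes the sum, and each of its terms, by at most $C/v$. The operator $\rho'\varphi_bZ^\sharp\rho'$ is supported, on both sides, in the $\ell$-neighbourhood of $\operatorname{supp}\varphi_b$. These neighbourhoods have bounded overlap. Hence $\|mZ^{\good}m\|\le C(c_0+1/v)$.
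\end{proof}

From now on $c_0$ is fixed.

\begin{lemma}\label{le:bad}
Let $\delta_0$ be small enough. Let $u_0$ depend only on $\omega^1$, with $\|u_0\|=1$ and $u_0=1_{N\le n}u_0$, $n\le\nu$. Then
\[
 \|W^{\bad}U(t)u_0\|^2\le v^C3^ne^{-c/g}\qquad\text{for }|t|\le\nu .
\]
\end{lemma}

\begin{proof}
\textbf{Step 1: $\Pb(b\text{ is bad})\le v^Ce^{-c/g}$.}
On $\operatorname{supp}\varphi_b$ the field $Z^\sharp$ takes at most $v^C$ values, each Gaussian with variance at most $Cgv^2$. This settles the first condition of Definition~\ref{de:good}. For the second, it suffices to fix $E$ and to bound the probability that the self-adjoint operator $Y=\rho_E\varphi_b\V^\sharp\rho_E$ has norm larger than $c_0/2$ on $L^2_x$.

We first estimate $Y$ in the Fock space. Expand $\varphi_b$ in Fourier modes and use $\rho_E(p)e^{i\eta\cdot x}=e^{i\eta\cdot x}\rho_E(p+\eta)$. The range of $\V^\flat\rho_E$ has momenta $|p|\le10v$, and on this ball
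\[
 \rho_E(p+\eta)\le(1+4v|\eta|+|\eta|^2)^{1/2}\,m(p).
\]
Since $\ell\ge v$, the integral of this weight against $|\hat\varphi_b(\eta)|$ is at most $C$. Also $\rho_E\le m$. Thus \eqref{eq:c1}, applied to $V^\flat$, and \eqref{eq:sharp} give
\[
 \|Y1_{N\le q}\|\le C\sqrt{g(\log v+q)}+Cv^{-1/2},\qquad1\le q\le\nu .
\]
Take $q=\lfloor c_1/g\rfloor$, with $c_1$ small and then $\delta_0$ small. The right-hand side is then at most $c_0/(2e)$.

Let $(\psi_j)$ be an orthonormal basis of $L^2_x$, viewed in the vacuum sector. Each application of $Y$ raises $N$ by at most one. Therefore
\[
 \E\|Y\|_{L^2_x\to L^2_x}^{2q+2}\le\sum_j\|Y^{q+1}\psi_j\|^2\le\Big(\frac{c_0}{2e}\Big)^{2q}\,\E\|Y\|_{\rm HS}^2\le\Big(\frac{c_0}{2e}\Big)^{2q}v^C .
\]
The last bound comes from $\|Y\|_{\rm HS}\le C\|\varphi_b\V^\sharp\|_{L^2_x}\|\rho_E\|_{L^2_p}$. Markov's inequality gives the probability $v^Ce^{-2q}$, as required.

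\smallskip
\noindent\textbf{Step 2: resampling.}
Let $O_b=\varphi_b^{1/2}P$, and let $\Phi_b$ be the conditional expectation, given $\omega^1$, of $1_{\{b\ \bad\}}\sup_{\operatorname{supp}\varphi_b}|Z^\sharp|^2$. For $u$ depending only on $\omega^1$ we have
\[
 \|W^{\bad}u\|^2\le\sum_b\E\big[\Phi_b\|O_bu\|^2_{L^2_x}\big].
\]
Step 1 and H\"older's inequality give $(\E\Phi_b^2)^{1/2}\le v^Ce^{-c/g}$. The function $\Phi_b$ depends only on the coordinates with indices in
\[
 \mathcal I_b=\{i+j:\ \square_i\cap\operatorname{supp}\varphi_b\ne\emptyset,\ j\in\mathcal J\}.
\]
Lemma~\ref{le:hybrid} applies with $D\le v^C$ and ends the proof.
\end{proof}

\subsection{The modified dynamics in weighted spaces}

\begin{proposition}\label{pr:mod}
If $\delta_0$ is small enough, then on $\operatorname{Ran}\Pi$
\[
 \|e^{\theta L}e^{-it\tilde H}e^{-\theta L}\|\le v^Ce^{|t|},\qquad t\in\R,\quad\theta=\pm1 .
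\]
\end{proposition}

\begin{proof}
All operators are restricted to $\operatorname{Ran}\Pi$. There $L$ and $A_\iota$ are bounded, and $A_\iota^*$ stands for $\Pi A_\iota^*$. By \eqref{eq:cov}, $e^{\theta L}\tilde He^{-\theta L}=H_0+\W$ with
\[
 \W=\tfrac12(e^\theta\tilde Z+e^{-\theta}\tilde Z^*)=\sum_{\iota=1,2}(c_\iota A_\iota+c_\iota'A_\iota^*)+\mathcal B,\qquad|c_\iota|,|c'_\iota|\le2,\quad\|\mathcal B\|\le2v^2 .
\]

\noindent\textbf{Step 1: elimination of the energies far from $E$.}
Fix $z=E\pm i$. From \eqref{eq:ccr}, \eqref{eq:Af}, \eqref{eq:mF} and $\Lambda=v^6$ we obtain
\begin{equation}\label{eq:list}
 \|F\|\le v^{-6},\qquad\|A_\iota F\|+\|FA_\iota^*\|\le Cv^{-5/2},\qquad\|A_\iota FA_{\iota'}^*\|\le Cv,\qquad\|A_\iota m\|\le Cv^{1/2}.
\end{equation}
Set $\bA\psi=(v^3\psi,A_1\psi,A_2\psi)$. Then $\W=\bA^*G\bA$, where the $3\times3$ matrix $G$ has first row $(v^{-6}\mathcal B,v^{-3}c_1,v^{-3}c_2)$, first column $(v^{-6}\mathcal B,v^{-3}c_1',v^{-3}c_2')$, and zeros elsewhere. With $J=\bA F\bA^*$,
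\[
 \|G\|\le Cv^{-3},\qquad\|J\|\le Cv,\qquad\|\bA m\|\le Cv^3 .
\]
So $\mathcal T=\bA^*(1+GJ)^{-1}G\bA$ is well defined, and the Neumann series gives
\[
 m\mathcal Tm=m\W m-m\W F\W m+O(v^{-1}).
\]
The first term has norm at most $1/10$, by Lemma~\ref{le:good}. For the second, write
\[
 m\W=\sum_\iota c_\iota mA_\iota+O(v^2),\qquad\W m=\sum_\iota c_\iota'A_\iota^*m+O(v^2).
\]
By \eqref{eq:list}, the products which contain a remainder are $O(v^{-1/2})$. The others are bounded, using \eqref{eq:ccr}, \eqref{eq:b2} and \eqref{eq:mF}, by
\[
 \|mA_\iota FA_{\iota'}^*m\|\le\|\Sigma_F\|_\infty+\nu\|mX_Fm\|\le Cg+C\nu\Lambda^{-1}g\log\Lambda\le C\delta_0 .
\]
We conclude that $\|m\mathcal Tm\|\le1/2$.

\smallskip
\noindent\textbf{Step 2: the resolvent.}
The operator $H_0+\W$ is similar to a self-adjoint one, so $\psi=(H_0+\W-z)^{-1}f$ exists. With $y=\W\psi$ we have $\psi=R_0f-m\varsigma my-Fy$. Applying $\bA$ gives
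\[
 (1+JG)\bA\psi=\bA(R_0f-m\varsigma my),\qquad\text{hence}\qquad y=\mathcal T(R_0f-m\varsigma my).
\]
The second identity yields $\|my\|\le2\|m\mathcal TR_0f\|\le v^C\|\bA R_0f\|$. The first then yields
\[
 \|(H_0+\W-z)^{-1}f\|\le v^C\|\bA R_0(z)f\| .
\]

\noindent\textbf{Step 3: the group.}
Let $\tilde U_\theta(t)=e^{\theta L}e^{-it\tilde H}e^{-\theta L}$. Square the last inequality and integrate it over $E$, for both signs of $\operatorname{Im}z$. Plancherel's theorem and \eqref{eq:kato} give
\[
 \int_\R e^{-2|s|}\|\tilde U_\theta(s)f\|^2ds\le v^C\int_\R e^{-2|s|}\|\bA e^{-isH_0}f\|^2ds\le v^C\|f\|^2 .
\]
Since $\tilde U_\theta(s)^*=\tilde U_{-\theta}(-s)$, we have
\[
 t\,\langle f',\tilde U_\theta(t)f\rangle=\int_0^t\langle\tilde U_{-\theta}(s-t)f',\tilde U_\theta(s)f\rangle\,ds .
\]
The Cauchy--Schwarz inequality gives $|t|\,\|\tilde U_\theta(t)\|\le v^Ce^{|t|}$. This is the claim for $|t|\ge1$. For $|t|<1$, write $\tilde U_\theta(t)=\tilde U_\theta(t+2)\tilde U_\theta(-2)$.
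\end{proof}

\section{Number estimates for all times}\label{sec:main}

\subsection{Main result}

\begin{theorem}\label{th:main}
For every $d\ge3$ there is a constant $C_d$ with the following property. Let $V\in L^{\frac{2d}{d+2}}(\R^d;\R)$, $h>0$ and $t\in\R$, and set $T=2+h|t|\,\|V\|_{2d/(d+2)}^2$.
\begin{description}
\item[a)] For every integer $n\ge C_d\log T$,
\[
 \|1_{N\ge C_dT^2n}\,U_h(t)\,1_{N\le n}\|\le e^{-n}.
\]
\item[b)] For $0\le\alpha\le1$,
\[
 \big\|e^{\alpha N/(C_dT^2)}\,U_h(t)\,e^{-\alpha N}\big\|\le T^{C_d\alpha}.
\]
\item[c)] For $k>0$ there is $C_{d,k}$, depending only on $d$ and $k$, such that for all $u\in D(N^k)$
\[
 \|N^kU_h(t)u\|\le C_{d,k}\,T^{2k}\,\|(N+\log T)^ku\| .
\]
\end{description}
\end{theorem}

\begin{proof}
The estimate a) is stable under strong limits. We may thus assume that $V$ is a nonzero Schwartz function, and we absorb $\sqrt h$ into it. We shall choose three large constants $K,C_1,C_0$, in this order, depending only on $d$. Fix $T\ge2$, put $t_*=T/g$, and consider the property
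\[
 \mathcal P(n):\qquad\sup_{|t|\le t_*}\|1_{N\ge C_1T^2n}U(t)1_{N\le n}\|\le e^{-n}.
\]
It is invariant under \eqref{eq:scale}. We show that it holds for all sufficiently large $n$, and that $\mathcal P(2n)$ implies $\mathcal P(n)$ when $n\ge C_0\log T$. A downward induction then proves a). Below, $u(t)=U(t)u_0$ with $u_0=1_{N\le n}u_0$ and $\|u_0\|=1$.

\smallskip
\noindent\textbf{Step 1: large $n$.}
Let $w=\exp\sqrt{n(n+\min(N,R))}$. The logarithm of $w$ increases by at most $\frac12\sqrt{n/(n+k)}$ between the sectors $k$ and $k+1$. Hence $\|w\V w^{-1}-\V\|\le C\sqrt n\|V\|_2$, uniformly in $R$. Gronwall's lemma and the limit $R\to\infty$ give
\[
 \|1_{N\ge C_1T^2n}u(t)\|\le\exp\big(C\sqrt n\,\|V\|_2\,t_*+\sqrt2\,n-\sqrt{C_1}\,Tn\big).
\]
If $C_1\ge4$, then $\mathcal P(n)$ holds for all $n\ge n(V,T)$.

\smallskip
\noindent\textbf{Step 2: comparison with the modified dynamics.}
Assume $\mathcal P(2n)$ with $n\ge C_0\log T$. Rescale so that $g=1/(Kn)$, and set
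\[
 t_*=KTn,\qquad\nu=\lceil2C_1T^2n\rceil,\qquad v=\lceil\nu^{1/\gamma}\rceil .
\]
Take $K\ge\max(2,1/\delta_0)$ and $C_1\ge2K$. We have $\log v\le C\log(C_1Tn)$ and $n\ge C_0\log T\ge C_0\log 2$. So $(\log v)/n$ is as small as we wish once $C_0$ is large. In particular \eqref{eq:hyp} holds, and $t_*\le\nu$.

View $u$ as a function of $(\omega^1,\omega^2)$ which depends only on $\omega^1$. By $\mathcal P(2n)$, $\|1_{N\ge\nu}u(t)\|\le e^{-2n}$ for $|t|\le t_*$. The vector $\Pi u$ solves
\[
 (i\partial_t-\tilde H)\Pi u=Au_{\nu+1}+\Pi W^{\bad}u-\Pi W^{\bad}(1-\Pi)u .
\]
We bound the first source term by Lemma~\ref{le:flux}, and the third by $\|\Pi W^{\bad}\|\le v^2$. By Lemma~\ref{le:bad}, the square of the norm of the second is at most $v^C3^ne^{-cKn}$. We fix $K$ so large that $3e^{-cK}\le e^{-4}$. Since $\tilde H$ is self-adjoint, we get
\begin{equation}\label{eq:comp}
 \|u(t)-e^{-it\tilde H}u_0\|\le v^Ce^{-2n},\qquad|t|\le t_* .
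\end{equation}

\noindent\textbf{Step 3: from $L$ to $N$.}
We have $\|e^{\pm L}u_0\|\le e^n$. Proposition~\ref{pr:mod} therefore gives $\|e^{\pm L}e^{-it\tilde H}u_0\|\le v^Ce^{KTn+n}$. Put $\lambda=2KTn$. Since $KT\ge3$, it follows from \eqref{eq:comp} that
\[
 \|1_{|L|\ge\lambda}u(t)\|\le v^Ce^{-2n}.
\]
Stirling's formula gives $\Pb(|\mathsf S_k|\ge\lambda)\ge ce^{-C\lambda^2/k}$ whenever $0\le\lambda\le k/2$. If $k\ge C_1T^2n$, then $\lambda\le k/2$ and $\lambda^2/k\le4K^2n/C_1$. We fix $C_1$ so large that the probability is at least $ce^{-n}$. By \eqref{eq:binom},
\[
 \|1_{N\ge C_1T^2n}u(t)\|\le v^Ce^{-3n/2}.
\]
Finally we fix $C_0$ so large that $v^C\le e^{n/2}$. This is $\mathcal P(n)$, and a) is proved.

\smallskip
\noindent\textbf{Step 4: weights and moments.}
Let $n_0=\lceil C_0\log T\rceil$. For integers $n\ge n_0$, a) gives
\begin{equation}\label{eq:tail}
 \|1_{N\ge C_1T^2n}U_h(t)u\|\le e^{-n}\|u\|+\|1_{N>n}u\| .
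\end{equation}
Let $\beta=1/(2C_1T^2)$. Decompose along the intervals $C_1T^2n\le N<C_1T^2(n+1)$ to obtain
\[
 \|e^{\beta N}U_h(t)e^{-N}\|\le e^{n_0/2}+2\sum_{n\ge n_0}e^{(n+1)/2-n}\le T^C .
\]
The family $e^{s\beta N}U_h(t)e^{-sN}$ is unitary on the line $\operatorname{Re}s=0$. The three lines theorem now yields b).

For c), use \eqref{eq:tail} with $n=2^jn_0$, $j\ge0$. Square it, multiply by $(2^jn_0T^2)^{2k}$ and sum over $j$. The result follows from
\[
 \sum_j(2^jn_0)^{2k}\|1_{N>2^jn_0}u\|^2\le C_k\|N^ku\|^2
\]
and from the trivial bound on the sector $N<C_1T^2n_0$.
\end{proof}

\subsection{Consequences of Theorem~\ref{th:main}}

Consider the families $(u_0^h)$ such that $\sup_h\|e^{\alpha N}u_0^h\|<\infty$ for some $\alpha>0$. These are the data of \cite{BrNi}. By b), this class is invariant under $U_h(\tau/h)$ for every $\tau\in\R$, locally uniformly in $\tau$. The local theorem of \cite{BrNi} can thus be restarted at any time. For $u^h(t)=U_h(t)u_0^h$ and every $\tau_0>0$, it gives
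\[
 \big\|u^h\big(\tfrac{\tau+\delta}h\big)-e^{i\delta\Delta/h}u^h\big(\tfrac\tau h\big)\big\|\le C_{\tau_0}|\delta|^{1/2},\qquad|\tau|\le\tau_0,\quad|\delta|\le1,
\]
where $C_{\tau_0}$ depends also on $V$ and on the family, but not on $h$. This is the estimate on which \cite[Proposition~6.1]{BrNi} rests. Under the hypotheses of that proposition, semiclassical measures can therefore be extracted simultaneously for all macroscopic times.

\section{Optimality}\label{sec:opt}

A well of depth of order one has probability about $e^{-C/h}$, as in the theory of Lifshitz tails. A particle trapped in it produces about $ht^2=\tau^2/h$ bosons. The next theorem makes this competition rigorous. Its norms are allowed to be infinite.

\begin{theorem}\label{th:opt}
Let $V\ne0$ be a real Schwartz function. There are $C_V>0$ and a deterministic $\psi\in L^2(\R^d)$ such that the following holds for $\tau\ge C_V^{1/2}$, with $U=U_h(\tau/h)$.
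\begin{description}
\item[a)] If $\beta\ge C_V/\tau^2$, then $\liminf_{h\to0}h\log\|e^{\beta N}U\psi\|>0$.
\item[b)] If $0<\alpha\le1$ and $\beta\ge C_V\alpha/\tau^2$, then $\liminf_{h\to0}h\log\|e^{\beta N}Ue^{-\alpha N}\|>0$.
\item[c)] If $k,\lambda>0$, then $\liminf_{h\to0}\|N^kU(N+\lambda)^{-k}\|\ge(\tau^2/C_V)^k$.
\end{description}
\end{theorem}

\begin{proof}
\textbf{Step 1: a well.}
For a Gaussian function $\psi_0$, the function $\eta_0=\int\psi_0(x)^2V_x\,dx$ is not zero. Let $f$ be a large negative multiple of $\eta_0$, and let $w(x)=\langle V_x,f\rangle$. Then $w$ is a Schwartz function and $\langle\psi_0,(H_0+w)\psi_0\rangle<0$. Hence $H_0+w$ has a simple isolated lowest eigenvalue $E_0<0$, with a real normalized eigenfunction $\psi$. Put $\eta=\int\psi(x)^2V_x\,dx$. Since $\langle f,\eta\rangle=\langle\psi,w\psi\rangle<0$, we have $\eta\neq0$. We take $C_V=8\|f\|^2/\|\eta\|^2$.

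\smallskip
\noindent\textbf{Step 2: a quasimode.}
Let $R\ge0$ be the reduced resolvent of $H_0+w$ at $E_0$. Define, for each $\omega$,
\[
 E_1=\phi(\eta),\qquad\psi_1=-R\V\psi,\qquad E_2=\langle\psi,\V\psi_1\rangle_{L^2_x},\qquad\psi_2=-R(\V-E_1)\psi_1 .
\]
These are Gaussian polynomials, and $E_1,E_2$ are real. A direct computation gives
\[
 \big(H_0+w+\sqrt h\V-E_0-\sqrt hE_1-hE_2\big)\big(\psi+\sqrt h\psi_1+h\psi_2\big)=O(h^{3/2})
\]
in $L^2(\R^d\times\Omega)$. Now $w+\sqrt h\V(\omega)=\sqrt h\V(\omega+f/\sqrt h)$. Duhamel's formula thus yields, for fixed $\tau$ and in the same norm,
\begin{equation}\label{eq:quasi}
 U_h^{\omega+f/\sqrt h}(\tau/h)\psi=e^{-i\tau E_0/h}\,e^{-i\tau\phi(\eta)/\sqrt h}\,e^{-i\tau E_2}\psi+O(\sqrt h).
\end{equation}
The variable $-E_2$ is a nonnegative quadratic form with finite expectation. It can be written $\sum_j\lambda_j\xi_j^2$, with independent standard Gaussians $\xi_j$ and $\sum_j\lambda_j<\infty$. Hence
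\[
 \kappa:=|\E e^{-i\tau E_2}|=\prod_j(1+4\tau^2\lambda_j^2)^{-1/4}>0 .
\]

\noindent\textbf{Step 3: exponential weights.}
By \eqref{eq:quasi} and the Cameron--Martin formula,
\[
 \Big|\E\Big[e^{\phi(f+i\tau\eta)/\sqrt h}\,\langle\psi,U_h^\omega(\tau/h)\psi\rangle_{L^2_x}\Big]\Big|=(\kappa+o(1))\,e^{\|f\|^2/2h}.
\]
Multiplication by a function of $\omega$ commutes with $U$. For $\sigma\in\{0,\frac12\}$, the left-hand side is therefore $|\langle u_1,Uu_0\rangle|$, where
\[
 u_0=e^{\sigma\phi(f)/\sqrt h}\psi,\qquad u_1=e^{\phi((1-\sigma)f-i\tau\eta)/\sqrt h}\psi .
\]
For real $\zeta_1,\zeta_2\in L^2$ and $s\in\R$, the chaos expansion of the exponential gives
\[
 2\log\|e^{sN}e^{\phi(\zeta_1+i\zeta_2)}\|=(e^{2s}+1)\|\zeta_1\|^2+(e^{2s}-1)\|\zeta_2\|^2 .
\]
From $|\langle u_1,Uu_0\rangle|\le\|e^{-\beta N}u_1\|\,\|e^{\beta N}Uu_0\|$ we deduce
\begin{multline*}
 2h\log\frac{\|e^{\beta N}Uu_0\|}{\|e^{\alpha N}u_0\|}\ge(1-e^{-2\beta})\tau^2\|\eta\|^2\\
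 +\big[1-(1-\sigma)^2(1+e^{-2\beta})-\sigma^2(1+e^{2\alpha})\big]\|f\|^2+o(1).
\end{multline*}
By monotonicity it suffices to treat the smallest allowed $\beta$. It satisfies $\beta\le1$, so that $1-e^{-2\beta}\ge\beta/2$. For $\sigma=0$ the bracket is at least $-1$, which proves a). For $\sigma=\frac12$ it is at least $-(e^{2\alpha}-1)/4\ge-2\alpha$, which proves b).

\smallskip
\noindent\textbf{Step 4: moments.}
Take $\sigma=\frac12$ and normalize $u_0$. In this state $N$ has a Poisson law of mean $\|f\|^2/4h$, so
\[
 h^k\|(N+\lambda)^ku_0\|\longrightarrow(\|f\|^2/4)^k .
\]
By \eqref{eq:quasi} and the Cameron--Martin formula, $Uu_0$ equals $\mathsf W(e^{-i\tau E_2}\psi)$ up to a phase and an error $O(\sqrt h)$. Here $\mathsf W$ is the Weyl operator with displacement $(f/2-i\tau\eta)/\sqrt h$. The vector $e^{-i\tau E_2}\psi$ does not depend on $h$. The law of $hN$ in the state $Uu_0$ therefore converges to the Dirac mass at $\|f\|^2/4+\tau^2\|\eta\|^2$. Hence $\liminf h^k\|N^kUu_0\|\ge(\tau^2\|\eta\|^2)^k$, and c) follows.
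\end{proof}

For such a $V$, for $0<\alpha\le1$ and for large $\tau$, Theorems~\ref{th:main} and~\ref{th:opt} together give
\[
 \sup\Big\{\beta:\ \sup_{0<h\le1}\|e^{\beta N}U_h(\tau/h)e^{-\alpha N}\|<\infty\Big\}\asymp\frac{\alpha}{\tau^2},
\]
with constants which depend only on $d$ and $V$.

\end{document}
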